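# Improved Holographic Yang-Mills at Finite Temperature: A Lower Bound on $T_c$ from the Glueball Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** In improved holographic QCD, the ratio of the deconfinement temperature to the glueball mass has been computed numerically, one dilaton potential at a time. We prove a bound that needs no choice of potential. Let $m_0$ and $m_2$ be the lightest $0^{++}$ and $2^{++}$ masses. Every monotonic potential gives $T_c\ge\sqrt{m_0m_2}/16.2$. For a subclass that contains the potential fitted to Yang-Mills data, $T_c\ge\sqrt{m_0m_2}/10.5$. In the class considered, the power of $m_0$ cannot be lowered, and 10.5 cannot be replaced by a number below 8.0. Large-$N_c$ lattice data give $\sqrt{m_0m_2}/T_c\simeq6.3$.

## 1. Introduction

Five-dimensional Einstein-dilaton gravity describes much of the static physics of large-$N_c$ Yang-Mills theory. A suitable potential produces confinement, a discrete glueball spectrum [2] and a first-order deconfinement transition [3]. Gürsoy, Kiritsis, Mazzanti and Nitti [1] made this quantitative. They fitted two parameters of a potential to the lattice equation of state, and then found $m_2/m_0=1.36$ and $T_c/m_0=0.167$ with no further input.

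The second number connects the vacuum to the plasma, and it comes from one ansatz for the potential. As those authors point out, general principles fix only the asymptotics of that function. One would like to know how much of the connection holds for every choice.

Other work on this connection also depends on a model or an approximation. There are further fits [4], hard- and soft-wall relations between $T_c$ and hadron masses [5], and a large-dimension expansion near the critical potential [6]. The closest precedent for our result is the weakly backreacted Randall-Sundrum model. There Creminelli, Nicolis and Rattazzi [7] found $T_c^4$ to be proportional to the depth of the radion potential, which puts $T_c$ near the geometric mean of the radion and Kaluza-Klein masses. Hickling and Wiseman [8] obtained general bounds on the gap of holographic CFTs on curved spaces, and asked about a similar bound on the deconfinement temperature. We know of no earlier lower bound on $T_c$ in terms of glueball masses that holds for arbitrary monotonic potentials.

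In this paper we prove such a bound, with full backreaction and explicit constants:
$$
T_c\ \ge\ \frac{\sqrt{m_0m_2}}{16.2}\quad\text{(monotonic potentials)},\qquad
T_c\ \ge\ \frac{\sqrt{m_0m_2}}{10.5}\quad\text{(steepening potentials)}.
\tag{1.1}
$$
The second class is defined in Section 3 and contains the potential of [1].

The idea is to compare the black hole with the vacuum at equal values of the dilaton. A cold black hole can dominate the ensemble only if its dilaton profile departs from the vacuum profile at little cost in energy. The glueball masses put a lower limit on that cost. The energy identity we start from is a planar form of the superpotential argument for positive energy [9], with the constraint integrated as in [10]. The Rayleigh and Riccati methods we use are classical.

Sections 2 and 3 set up the model and state the result precisely. Sections 4 and 5 treat the black holes and the glueballs. Section 6 combines them, discusses optimality and compares with data. Section 7 contains our conclusions. Two appendices deal with explicit potentials.

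## 2. The 5D model

The bulk action is
$$
S=-M_p^3N_c^2\int d^5x\sqrt g\,\Big[R-\tfrac43(\partial\Phi)^2+V(\Phi)\Big],\qquad \lambda=e^\Phi ,
$$
supplemented by the Gibbons-Hawking term. We take $V$ smooth and positive, and define
$$
\phi=\tfrac23\Phi,\qquad U=\tfrac13V,\qquad k=\frac1{2U}\frac{dU}{d\phi}=\frac34\frac{d\log V}{d\log\lambda}.
$$
The confinement threshold $V\sim\lambda^{4/3}$ of [2] corresponds to $k=1$.

**Black holes.** Write the metric as
$$
ds^2=\frac{du^2}{f}+e^{-2\tau}\big(f\,dX_0^2+dX_mdX^m\big),\qquad W_b=\frac{d\tau}{du}>0 .
$$
One Einstein equation integrates to $df/du=-Ce^{4\tau}$. Let a prime denote $d/d\tau$, and set $x_b=\phi'$ and $h=fW_b^2$. The field equations become
$$
W_b'=x_b^2W_b,\qquad U=(4-x_b^2)h+CW_be^{4\tau},\qquad h'=(4+x_b^2)h-U,\qquad h\,x_b'=U(x_b-k).
\tag{2.1}
$$
The boundary is at $\tau=-\infty$. At a regular horizon $\tau=\tau_h$ one has $h=0$ and $x_b=k$. A subscript $h$ will denote horizon values.

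**The vacuum.** Here $f=1$ and $C=0$. We write $t,W,x$ in place of $\tau,W_b,x_b$, and a dot for $d/dt$. With
$$
y=x^2,\qquad H=We^{-t},\qquad w=We^{-4t},
$$
the equations are
$$
\dot W=yW,\qquad U=(4-y)W^2,\qquad \dot x=(4-y)(x-k),\qquad \dot H=-(1-y)H .
\tag{2.2}
$$
The function $x=\frac23|\beta(\lambda)|/\lambda$ is essentially the holographic $\beta$-function.

We make two standing assumptions.

1. The vacuum is defined for all real $t$, with $x>0$ and with $\phi\to\infty$ as $t\to\infty$. At the boundary $x$ tends to a limit in $[0,1)$. It follows that $0<y<4$, and that $H\to\infty$ at the boundary.

2. The black holes have finite energy and the same UV asymptotics as the vacuum. To state this, let $t(\tau)$ be the point at which the vacuum has the same dilaton value as the black hole, and set
$$
\rho=t'=\frac{x_b}{x},\qquad \delta=1-\rho .
$$
We require $\tau-t\to0$, $W_b/W\to1$, $f\to1$ and $\rho\to1$ at the boundary.

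Both assumptions hold for the backgrounds of [1–3]. There $x\sim1/|t|$ in the UV, and the two solutions differ by $e^{4t}$ times powers of $t$. Vacuum quantities that appear along a black hole are always evaluated at $t(\tau)$.

**Thermodynamics.** The temperature and entropy density are
$$
4\pi T=Ce^{3\tau_h},\qquad s=4\pi M_p^3N_c^2\,e^{-3\tau_h}.
\tag{2.3}
$$
As in [3], the energy is measured relative to the vacuum with the same boundary metric and dilaton. The Hawking-Horowitz formula [11] gives
$$
e=6M_p^3N_c^2\lim_{\tau\to-\infty}e^{-4\tau}\sqrt f\,\big(W-\sqrt h\big)=3M_p^3N_c^2\,\mathcal M_{UV},\qquad
\mathcal M=e^{-4\tau}\,\frac{W^2-h}{W_b},
\tag{2.4}
$$
where $\mathcal M_{UV}$ is the boundary limit of $\mathcal M$. In the notation of [1], $3\mathcal M_{UV}=15\mathcal G+\frac34C$.

The pressure relative to the thermal gas is $p=Ts-e$. The critical temperature $T_c$ is the infimum of the temperatures of black holes with $p\ge0$. We make no assumption about the number of black hole branches.

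**Glueballs.** In the conformal coordinate $dr=dt/H$, the tensor and scalar fluctuations obey Sturm-Liouville equations with weights $e^{-3t}$ and $ye^{-3t}$ respectively [2]. With $n=e^{-2t}/W$, the lowest masses are therefore
$$
m_2^2=\inf_\psi\frac{\int w\,\dot\psi^2\,dt}{\int n\,\psi^2\,dt},\qquad
m_0^2=\inf_\zeta\frac{\int wy\,\dot\zeta^2\,dt}{\int ny\,\zeta^2\,dt}.
\tag{2.5}
$$
The trial functions are Lipschitz, vanish near the boundary, and are constant for large $t$. A constant tail is allowed because it is normalizable and can be cut off at arbitrarily small cost. Indeed $w$ decreases and $y<4$, so $\int^\infty dt/w$ and $\int^\infty dt/(wy)$ both diverge.

## 3. The potential

We consider two classes.

- A potential is **monotonic** if $k\ge0$. This covers the potentials studied in [1,3].
- A monotonic potential is **steepening** if $\min(k,1)$ is a nondecreasing function of $\phi$. Its logarithmic slope then grows until it reaches the confining value, and never falls below that value afterwards.

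Appendix A shows that the fitted potential of [1] is steepening. Let $j=3.8317\ldots$ be the first positive zero of the Bessel function $J_1$.

**Theorem.** *Under assumptions 1 and 2, every black hole with $p\ge0$ satisfies*
$$
\Big(\frac{4\pi T}{3}\Big)^4\ \ge\ c\,\frac{m_0^2m_2^2}{j^2},\qquad
c=\begin{cases}59/882&\text{for monotonic potentials,}\\ 28/75&\text{for steepening potentials.}\end{cases}
\tag{3.1}
$$

The two values of $\frac{4\pi}{3}(j^2/c)^{1/4}$ are $16.12\ldots$ and $10.48\ldots$, so (1.1) follows. We first record what each condition implies for the solutions.

**Monotonic potentials.** Equation (2.2) with $k\ge0$ gives
$$
\dot y\le2y(4-y).
\tag{3.2}
$$
Equation (2.1) gives $(e^{-4\tau}hx_b/W_b)'=-e^{-4\tau}Uk/W_b\le0$. The quantity being differentiated vanishes at the horizon, so it is nonnegative outside. Hence $\rho\ge0$.

**Steepening potentials.** In this case $x\ge\min(k,1)$ everywhere. Suppose instead that $x(t_0)<\bar k$, where $\bar k=\min(k(t_0),1)$. Then $k\ge\bar k$ for all later $t$, and (2.2) gives $\dot x\le-3(\bar k-x(t_0))$ from then on. So $x$ would vanish at finite $t$, contrary to assumption 1.

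Consequently $k\le x$ and $\dot x\ge0$ wherever $x<1$. In particular,
$$
y(t_h)<1\quad\Longrightarrow\quad y\ \text{and}\ k\ \text{are nondecreasing for }t\le t_h .
\tag{3.3}
$$

## 4. Black holes in vacuum variables

Define $Z=e^{-\tau}W^2/W_b$. Using $W'=xx_bW$ and (2.1), we find
$$
\mathcal M'=\frac{e^{-4\tau}}{W_b}\Big[2xx_bW^2-(4+x_b^2)W^2+U\Big].
$$
Since $U=(4-y)W^2$, the bracket equals $-W^2(x-x_b)^2$. Differentiating $Z$ as well, we obtain
$$
\mathcal M'=-e^{-3\tau}Z\,y\delta^2,\qquad Z'=-(1-y+y\delta^2)\,Z .
\tag{4.1}
$$
At the horizon, the definition of $\mathcal M$ and the second equation in (2.1) give
$$
\mathcal M_h=e^{-3\tau_h}Z_h>0,\qquad C=(4-y_h)\mathcal M_h,\qquad 4\pi T=(4-y_h)Z_h .
\tag{4.2}
$$

The energy stored in the displaced dilaton profile is measured by
$$
\xi=\frac{e^{3\tau}(\mathcal M_{UV}-\mathcal M)}{Z}\ge0,\qquad \eta=(1+\xi)Z .
$$
By (4.1),
$$
\xi'=(4-y)\xi+(1+\xi)y\delta^2,\qquad
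\frac{\eta'}{\eta}=-(1-y)+\frac{(4-y)\xi}{1+\xi}.
\tag{4.3}
$$
At the boundary, $Z/H\to1$ and $\xi\to0$. At the horizon, $\eta_h=e^{3\tau_h}\mathcal M_{UV}=\frac{4\pi}3\,e/s$.

The condition $p\ge0$ reads $T\ge e/s$. Together with (4.2) it gives
$$
\frac{4\pi T}{3}\ge\eta_h,\qquad \xi_h\le\frac{1-y_h}{3}.
\tag{4.4}
$$
It remains to bound $\eta_h$ from below.

## 5. Glueball spectrum

If $m_0m_2=0$ there is nothing to prove. Otherwise we choose units in which
$$
m_0^2m_2^2=j^2,
$$
and we define
$$
a=H^{-4},\qquad \dot a=4(1-y)a,\qquad
\mathcal R(t)=\frac1{W(t)^2}\int_{-\infty}^tW^2\,\frac{(1-y)^2a}{y}\,dt'.
$$
In this section we show that, for every $t$,
$$
a+2\mathcal R\le\frac{25}{12},\qquad\qquad \frac{(1-y)a}{y}\le7 .
\tag{5.1}
$$

### 5.1 The tensor channel

Let $I(t)=\int_t^\infty n\,dt'$ and $\mu(t)=\int_t^\infty ny\,dt'$. Since $\dot n=-(2+y)n$, we have $\mu=n-2I$. We claim that
$$
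m_2^2\le j^2\,W(t)^3\mu(t)\qquad\text{for every }t.
\tag{5.2}
$$

Fix a point $t_1$, and denote values there by a subscript 1. The function $2I-e^{-2t}/W_1$ has derivative $-2e^{-2t}(1/W-1/W_1)$. Because $W$ increases, the function is smallest at $t_1$, where it equals $-\mu_1$. Hence
$$
e^{-2t}\le W_1\,(2I+\mu_1)\qquad\text{for all }t .
$$

Introduce the coordinate $z=(2I+\mu_1)^{-1/2}$, which ranges over $(0,z_0)$ with $z_0=\mu_1^{-1/2}$. Then $n\,dt=dz/z^3$, and $wn=e^{-6t}\le W_1^3z^{-6}$. For a trial function $\psi(z)$ this gives
$$
\int n\psi^2dt=\int_0^{z_0}\frac{\psi^2}{z^3}\,dz,\qquad
\int w\dot\psi^2dt\le W_1^3\int_0^{z_0}\frac{(\partial_z\psi)^2}{z^3}\,dz .
$$
The two $z$-integrals form the Rayleigh quotient of an AdS slice with a Neumann wall. Its infimum is $j^2/z_0^2$, with eigenfunction $z^2J_2(jz/z_0)$. This proves (5.2).

In our units, (5.2) reads
$$
v\equiv W^{-3}\le m_0^2\,\mu .
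\tag{5.3}
$$

### 5.2 The scalar channel

Take a cutoff $t_0$ close enough to the boundary that $a(t_0)<1/12$. Solve
$$
\frac{d}{dt}\big(wy\dot\zeta\big)=-m_0^2\,ny\,\zeta,\qquad \zeta(t_0)=0,\qquad \dot\zeta(t_0)>0 .
$$
Then $\dot\zeta>0$ for all $t>t_0$. Otherwise we could continue $\zeta$ as a constant beyond the first zero of $\dot\zeta$, and as zero before $t_0$. The resulting trial function would have a quotient strictly below $m_0^2$ in (2.5).

Integrating the equation from $t$ to infinity now gives $wy\dot\zeta\ge m_0^2\mu\zeta$. So the functions
$$
r=\frac{wy\dot\zeta}{\zeta},\qquad g=r-m_0^2\mu
$$
satisfy $g\ge0$ and $\dot g=-r^2/(wy)$. By (5.3) they also satisfy $g+v\le r$.

Define $q=v/(g+v)$. It lies in $(0,1]$ and tends to zero at $t_0$. Using $\dot v=-3yv$ and $v/w=a$, we get
$$
\dot q=-3yq(1-q)+\frac{v\,r^2}{wy\,(g+v)^2}\ \ge\ \frac ay-3yq(1-q).
\tag{5.4}
$$

Now let $\Pi=q-\frac a2+\frac1{24}$. Combining (5.4) with $\dot a=4(1-y)a$ gives
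$$
\dot\Pi+2y\Pi\ \ge\ \frac{(1-y)^2a}{y}+3y\Big(q-\frac16\Big)^2 .
$$
The left side equals $W^{-2}\,d(W^2\Pi)/dt$, and $\Pi(t_0)>0$. Therefore
$$
\frac1{W^2}\int_{t_0}^tW^2\frac{(1-y)^2a}{y}\,dt'\ \le\ \Pi\ \le\ \frac{25}{24}-\frac a2 .
$$
Sending $t_0\to-\infty$ proves the first inequality in (5.1).

### 5.3 The role of monotonicity

Let $\alpha(y)=(1-y)/(7y)$ for $y\le1$, and $\alpha=0$ otherwise. Consider
$$
D=W^{-3}(1-q-a\alpha).
$$
Wherever $D<0$ we must have $y<1$. There, (5.4) and (3.2) give
$$
W^3\dot D\ \le\ \frac{a}{7y}\Big[-7+(7y-4)(1-y)+2(4-y)\Big]=-\frac{a}{7y}\,(7y^2-9y+3)<0 .
$$
So if $D$ is negative once, it keeps decreasing. Then $W^{-3}a\alpha$ stays above a positive constant for all later $t$.

This is impossible. The bound $a\le25/12$ implies $W=He^t\to\infty$. It also implies $y\ge1/2$ along some sequence $t\to\infty$, since otherwise $\dot a\ge2a$ eventually. Along that sequence $\alpha\le1/7$, so $W^{-3}a\alpha\to0$.

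Thus $a\alpha\le1-q\le1$ for $t>t_0$. Since $t_0$ can be taken arbitrarily close to the boundary, this proves the second inequality in (5.1).

## 6. Critical temperature

Fix a black hole with $p\ge0$. Let $\vartheta=(W/W_h)^2$, where $W_h=W(t(\tau_h))$. Since $\rho\ge0$, we have $\vartheta\le1$. We will use
$$
\vartheta'=2y\rho\,\vartheta,\qquad
\int_{-\infty}^{\tau_h}\rho\,\vartheta\,\frac{(1-y)^2a}{y}\,d\tau=\mathcal R_h .
\tag{6.1}
$$
By (4.4), the theorem follows once we show $\eta_h^4\ge c$.

### 6.1 Monotonic potentials

Set $J=\xi\eta^4$. From (4.3),
$$
J'=J\Big[3y+y\delta^2+\frac{4(4-y)\xi}{1+\xi}\Big]+\eta^4y\delta^2 .
$$
Because $3+\delta^2-2\rho=(1+\delta)^2\ge0$, this implies $(J/\vartheta)'\ge\eta^4y\delta^2/\vartheta$. With $\xi_h\le1/3$ we obtain
$$
\int_{-\infty}^{\tau_h}\frac{\eta^4y\delta^2}{\vartheta}\,d\tau\le\frac{\eta_h^4}{3}.
\tag{6.2}
$$

Next set $A=a\eta^4$, which tends to 1 at the boundary. Since $a'=4\rho(1-y)a$, equation (4.3) gives
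$$
A'\ge-4A\,\delta(1-y).
$$
If $A_h\ge1$, then $\eta_h^4\ge12/25$ by (5.1) and we are done. Otherwise, let $\tau_0$ be the last point at which $A=1$, with $\tau_0=-\infty$ if there is none.

By (5.1), the quantity $\omega=\vartheta(1-y)a/y$ lies in $[-25/12,\,7]$. The quadratic polynomial in $\delta$
$$
\tfrac{63}2\,\delta^2-\big(4\omega+\tfrac27\omega^2\big)\delta+\tfrac27\omega^2
$$
has discriminant $\omega^2\big[(4+\frac27\omega)^2-36\big]\le0$, so it is nonnegative. That is,
$$
4\omega\delta\le\tfrac{63}2\delta^2+\tfrac27\rho\,\omega^2 .
$$
Multiply by $\eta^4y/\vartheta$ and use $A\le1$ on $(\tau_0,\tau_h)$:
$$
-A'\ \le\ \frac{63}{2}\,\frac{\eta^4y\delta^2}{\vartheta}+\frac27\,\rho\,\vartheta\,\frac{(1-y)^2a}{y}.
$$
Integrating, and using (6.1), (6.2) and (5.1), we find
$$
1-a_h\eta_h^4\ \le\ \frac{21}2\,\eta_h^4+\frac27\Big(\frac{25}{24}-\frac{a_h}2\Big).
$$
Equivalently, $\frac{59}{84}\le\frac{21}{2}\eta_h^4+a_h(\eta_h^4-\frac17)$. So either $\eta_h^4>1/7$, or the last term can be dropped. In both cases $\eta_h^4\ge59/882$, which is the first case of (3.1).

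### 6.2 Steepening potentials

If $y_h=1$, then (4.4) and (4.3) force $\delta\equiv0$. In that case $\eta=Z=H$ and $\eta_h^4\ge12/25$. We may therefore assume $y_h<1$, so that (3.3) applies.

**The black hole dilaton lags behind the vacuum.** Equating the expressions for $U$ in (2.1) and (2.2) gives
$$
y(1-\rho^2)\,h=W_be^{4\tau}\big[(4-y)\mathcal M-C\big].
$$
We have $\mathcal M\ge\mathcal M_h$ and $y\le y_h$. By (4.2) the bracket is nonnegative, so $0\le\delta\le1$.

**The lag cannot grow quickly.** First, $x_b\ge k$. If $x_b-k$ were negative somewhere, the last equation in (2.1) and $k'\ge0$ would make it decrease from there on. It could then not vanish at the horizon. It follows that $x_b$ is nondecreasing, and hence positive.

Second, $\mathcal M>0$ gives $h<W^2$, so $U/h\ge4-y$. Using $k/x=\rho k/x_b$, we find
$$
\frac{\rho'}{\rho}=\frac{x_b'}{x_b}-\rho\,\frac{\dot x}{x}\ \ge\ (4-y)\Big[1-\rho-\frac{k}{x_b}(1-\rho^2)\Big]\ \ge\ -(4-y)\rho\,\delta .
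\tag{6.3}
$$

Let $F=aZ^4$, which tends to 1 at the boundary. By (4.1),
$$
\frac{F'}{F}=-4\delta(1-y)-4y\delta^2=-4\delta(1-y\rho),
\tag{6.4}
$$
so $F\le1$. Equations (6.3) and (6.4) give
$$
\Big(\log\frac F\rho\Big)'\le\delta\,\big[(4+3y)\rho-4\big].
$$
Put $\gamma=(7-9\xi_h)/4$. By (4.4), $\gamma\ge1+\frac34y_h$. Wherever $F/\rho>\gamma$ we have $\rho<1/\gamma$, so $F/\rho$ cannot increase there. Since $F/\rho\to1$ at the boundary,
$$
F\le\gamma\rho\qquad\text{everywhere.}
\tag{6.5}
$$

**The energy estimate.** Let $K=\xi Z^4$. From (4.1) and (4.3),
$$
K'=3y(1-\delta^2)K+Z^4y\delta^2 .
$$
For $0\le\delta\le1$ we have $3(1-\delta^2)\ge2\rho$. As before, it follows that
$$
\int_{-\infty}^{\tau_h}\frac{Z^4y\delta^2}{\vartheta}\,d\tau\le K_h .
\tag{6.6}
$$

Integrating (6.4) gives
$$
1-F_h=4\int F y\delta^2\,d\tau+4\int F\delta(1-y)\,d\tau .
$$
The first integral is at most $a_hK_h$, by (6.6) and because $a$ is nondecreasing when $y\le1$. For the second, the Cauchy-Schwarz inequality with (6.6), (6.5) and (6.1) gives
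$$
\Big(\int F\delta(1-y)\,d\tau\Big)^2\le\int\frac{Z^4y\delta^2}{\vartheta}\,d\tau\ \int F\vartheta\,\frac{(1-y)^2a}{y}\,d\tau\ \le\ \gamma K_h\mathcal R_h .
$$

From now on all quantities are evaluated at the horizon, and we drop the subscript. We have shown the first of the inequalities
$$
1\ \le\ (1+4\xi)\,aZ^4+4\sqrt{\gamma\xi Z^4\mathcal R}\ \le\ (1+4\xi)\,Z^4\,(a+2\mathcal R)+\frac{2\gamma\xi}{1+4\xi}.
$$
The second is the inequality of arithmetic and geometric means. Inserting (5.1) and the value of $\gamma$, we obtain
$$
\eta^4=(1+\xi)^4Z^4\ \ge\ \frac{12}{25}\,\frac{(1+\xi)^4\big(1+\frac12\xi+\frac92\xi^2\big)}{(1+4\xi)^2}.
$$
The last fraction exceeds $7/9$. Indeed, its numerator is at least $1+\frac92\xi+\frac{25}2\xi^2+25\xi^3$, so
$$
(1+\xi)^4\big(1+\tfrac12\xi+\tfrac92\xi^2\big)-\tfrac79(1+4\xi)^2\ \ge\ \tfrac29-\tfrac{31}{18}\xi+25\xi^3 .
$$
For $\xi\ge0$ the right side is smallest at $\xi^2=31/1350$, where it exceeds $0.04$. Hence $\eta_h^4\ge28/75$, and the theorem is proved. ∎

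### 6.3 Optimality

The exponential potentials $k=\kappa$, with $0<\kappa\le\frac12$, are steepening and satisfy our assumptions. Appendix B exhibits a gapped vacuum for each of them, with
$$
m_2\ge2,\qquad m_0^2\ge\frac{4\kappa}{2+\kappa},\qquad \pi T_c=(3\kappa)^{1/4}\,(1+o(1))\quad\text{as }\kappa\to0 .
\tag{6.7}
$$

**The exponent.** By (6.7), the ratio $T_c/\sqrt{m_0m_2}$ stays bounded as $\kappa\to0$. By (1.1) and (6.7), $m_0m_2\to0$, and hence $m_0/m_2\to0$. For any $\nu<\frac12$ we therefore have
$$
\frac{T_c}{m_0^{\nu}\,m_2^{1-\nu}}\to0 .
$$
So the geometric mean in (1.1) cannot be replaced by one that gives more weight to $m_2$. In particular, the tensor mass alone gives no lower bound on $T_c$.

**The constant.** The case $\kappa=\frac12$ is the circle reduction of the AdS$_6$ soliton. If the circle has length $L$, exchanging it with the thermal circle shows that $T_c=1/L$. The published masses are $m_0=6.34/L$ and $m_2=10.21/L$ [12], which give $\sqrt{m_0m_2}/T_c\simeq8.05$. The constant 10.5 therefore exceeds the best possible one by at most about 30%.

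### 6.4 Comparison with data

The large-$N_c$ lattice values are $m_0=3.07\sqrt\sigma$ and $m_2=4.60\sqrt\sigma$ [13], and $T_c=0.595\sqrt\sigma$ [14]. Table 1 compares them with the bounds.

| | $\sqrt{m_0m_2}/T_c$ |
|---|---|
| Any monotonic potential (this work) | $\le16.2$ |
| Any steepening potential (this work) | $\le10.5$ |
| AdS$_6$ soliton [12] | $8.05$ |
| Fitted potential [1] | $6.98$ |
| Lattice, $N_c=\infty$ [13,14] | $6.32$ |

*Table 1. The bounds, two explicit models and the lattice value.*

With $m_2/m_0=1.36$, the theorem gives $T_c/m_0>0.111$ for every steepening potential. The numerical result of [1] for one such potential is $0.167$.

## 7. Discussion and Outlook

In Einstein-dilaton gravity with a monotonic potential, the confined phase dominates the ensemble up to a fixed fraction of $\sqrt{m_0m_2}$. This holds whatever the shape of the potential, the strength of the backreaction or the number of black hole branches. About two thirds of the value of $T_c$ found in [1] is thus forced by the two lightest masses and the steepening property alone.

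The result also constrains other confining theories, such as dark gauge sectors. A theory with $\sqrt{m_0m_2}>16.2\,T_c$ has no dual of this kind.

The result has limits. It is a one-sided bound, and it does not give a closer fit to the lattice data. We do not claim that either constant is sharp. The examples of Section 6.3 lie in the class covered by the theorem, but they are not asymptotically AdS and their IR singularity is steeper than that of [1]. We have not proved optimality within the narrower asymptotics used there.

It would be interesting to find the sharp constant, and to extend the argument to several scalars. The second step would bring models with backreacted flavor within reach.

## Appendix A. The fitted potential is steepening

Up to normalization, the potential of [1] is
$$
V=1+V_0\lambda+G,\qquad G=V_1\lambda^{4/3}\sqrt{\mathcal L},\qquad \mathcal L=\log\big(1+V_2\lambda^{4/3}+V_3\lambda^2\big).
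$$
The parameters are $V_0\simeq0.041$, $V_1=14$ and $V_3=170$, with $0<V_2<1$. Clearly $k>0$.

Write $\partial=d/d\log\lambda$ and $\epsilon=\partial\mathcal L/(2\mathcal L)$, so that $\partial\log G=\Gamma\equiv\frac43+\epsilon$. The function $\mathcal L$ is the logarithm of a sum of exponentials, so $\partial^2\mathcal L\ge0$. Also
$$
\tfrac43\,(1-e^{-\mathcal L})\le\partial\mathcal L\le2\,(1-e^{-\mathcal L}).
$$
Hence $0<\epsilon\le\min(1,1/\mathcal L)$ and $\partial\epsilon\ge-2\epsilon^2$.

**The region $k\ge1$.** This condition is equivalent to $Q\equiv3G\epsilon/(4+V_0\lambda)\ge1$. We have
$$
\partial\log Q\ \ge\ \frac43-\epsilon-\frac{V_0\lambda}{4+V_0\lambda}>0 .
$$
For $\lambda\le1$ this holds because the last term is below $1/3$. For $\lambda\ge1$ it holds because $\epsilon<1/5$.

At $\lambda=1$ we have $\partial\mathcal L>1.3$ and $\sqrt{\mathcal L}<2.27$, so $3G\epsilon>12$ and $Q>1$. Thus $k\ge1$ exactly on a half-line $\lambda\ge\lambda_1$, with $\lambda_1<1$.

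**The region $\lambda<\lambda_1$.** The sign of $\partial k$ is that of
$$
V\partial^2V-(\partial V)^2=V_0\lambda+G\Gamma^2+V_0\lambda G(\Gamma-1)^2+VG\,\partial\epsilon\ \ge\ G\,(\Gamma^2-2\epsilon^2V).
$$
Using $Q<1$ to bound $G$ inside $V$, we find
$$
\Gamma^2-2\epsilon^2V>\tfrac{16}9-\epsilon^2-V_0\lambda\big(2\epsilon^2+\tfrac23\epsilon\big)\ge\tfrac79-\tfrac83V_0>0 .
$$
So $k$ increases on this region, and $\min(k,1)$ is nondecreasing everywhere.

## Appendix B. Exponential potentials

Take $U=(4-\kappa^2)e^{2\kappa\phi}$ with $0<\kappa\le\frac12$. Equation (2.2) has vacuum solutions in which $x$ rises from $\kappa$ to 2, and along them $w(x-\kappa)$ is constant. We normalize $t$ by requiring $\phi-\kappa t\to0$ at the boundary, so that $We^{-\kappa^2t}\to1$. We choose the solution with
$$
w\,(x-\kappa)=2 .
$$

**Critical temperature.** Regularity at the horizon forces $x_b=\kappa$. The black holes are therefore those of Chamblin and Reall [15]:
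$$
\phi=\kappa\tau,\qquad W_b=e^{\kappa^2\tau},\qquad f=1-e^{(4-\kappa^2)(\tau-\tau_h)},\qquad C=(4-\kappa^2)e^{-(4-\kappa^2)\tau_h}.
$$
At equal dilaton, $W^2/W_b^2=(4-\kappa^2)/(4-y)$. Then (2.4) gives
$$
\mathcal M_{UV}=e^{-(4-\kappa^2)\tau_h}+\frac{4\kappa}{4-\kappa^2}.
$$
The pressure is proportional to $C-3\mathcal M_{UV}$. It increases with $T$ and vanishes at
$$
4\pi T_c=(4-\kappa^2)\left[\frac{12\kappa}{(4-\kappa^2)(1-\kappa^2)}\right]^{\frac{1-\kappa^2}{4-\kappa^2}} .
$$

**Masses.** Let $P_2=\int_{-\infty}^tdt'/w$ and $P_0=\int_{-\infty}^tdt'/(wy)$. The Cauchy-Schwarz inequality gives $\psi^2\le P_2\int w\dot\psi^2\,dt$, and similarly for $\zeta$. From (2.5),
$$
m_2^{-2}\le\mathcal S\equiv\int nP_2\,dt,\qquad m_0^{-2}\le\int nyP_0\,dt .
$$
Since $dt/w=dx/[2(4-y)]$, we have $P_2\ge(x-\kappa)/8$ and
$$
yP_0=\frac{x(x-\kappa)}{8\kappa}+\frac y4P_2\le\Big(\frac2\kappa+1\Big)P_2 .
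$$

It remains to bound $\mathcal S$. For $t\le0$ we have $W\ge e^{\kappa^2t}\ge e^{t/4}$. For all $t$ we have $d(W^2)/dt\ge2(x-\kappa)^2W^2=8e^{8t}$, so $W\ge e^{4t}$. Therefore
$$
\mathcal S\le\int_{-\infty}^0\tfrac4{15}\,e^{3t/2}\,dt+\int_0^\infty\big(\tfrac4{15}+t\big)e^{-6t}\,dt=\frac14 .
$$
This proves (6.7).
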